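# A fission law for higher-order rogue waves under third-order dispersion, self-steepening and self-frequency shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rogue wave of order $N\ge2$ is launched a distance $L$ before its focus in the generalised nonlinear Schrödinger equation. We prove that, for perturbations on the scale at which fission sets in, it stays within $O(L^{-1/3})$ of an exact rogue wave with one shifted internal parameter, and we give the shift explicitly. When the shift is large, the wave splits into a ring of $2N-1$ Peregrine waves around a rogue wave of order $N-2$. The threshold is $L^{-(2N-1)/3}$ for third-order dispersion and self-steepening, and $L^{-2N/3}$ for the Raman effect. These exponents are sharp for every $N$.

## I. Introduction

Rational solutions of the nonlinear Schrödinger equation (NLSE) are the standard model of rogue waves in optical fibres. The fundamental solution of order $N$ focuses to $2N+1$ times the background amplitude. Short pulses also feel third-order dispersion (TOD), self-steepening (SS) and the Raman-induced frequency shift (RIFS), so it matters whether this focusing survives them.

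Chowdury and Chang [1] observed that TOD breaks higher-order rogue waves apart. Chowdury, Chang and Battiato [2] found the same for SS, for RIFS and for all three effects together, in simulations with $N=2,3$. On the analytic side, Ankiewicz et al. [3] gave approximate first-order rogue waves for these perturbations, and Coppini, Grinevich and Santini [4] developed a perturbation theory for periodic anomalous waves. For the unperturbed NLSE, Yang and Yang [5] determined the patterns produced by large internal parameters, including the rings seen in [6].

To our knowledge, no law connects the fibre coefficients to those parameters, and fission has not been proved. One obstacle is modulation instability (MI), which can amplify an error by $e^{L}$. In this work we derive the law for all $N$ and prove it for the full nonlinear equation.

Section I A states the result and sets up the method. Sections II, III and IV compute the response to TOD, SS and RIFS. Section V completes the nonlinear proof. The Appendix shows that the coefficients in the law never vanish.

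### A. Model, solutions and techniques

The model is that of [2], with real coefficients $\epsilon=\epsilon_3$, $s$ and $\tau=\tau_R$:

$$i\psi_z+\tfrac12\psi_{tt}+|\psi|^2\psi=i\epsilon\psi_{ttt}-is(|\psi|^2\psi)_t+\tau\psi(|\psi|^2)_t.\tag{1}$$

By [5, Theorem 1], the NLSE has rogue waves $e^{iz}U_a$ with $U_a=\sigma_1/\sigma_0$ and

$$\sigma_n=\det_{1\le i,j\le N}\Big[\sum_{\nu\ge0}4^{-\nu}S_{2i-1-\nu}(\mathbf x^++\nu\mathbf h)\,S_{2j-1-\nu}(\mathbf x^-+\nu\mathbf h)\Big].\tag{2}$$

Here $\sum S_j(\mathbf x)\lambda^j=\exp\sum x_j\lambda^j$ and $\sum h_j\lambda^j=\log[(2/\lambda)\tanh(\lambda/2)]$. The entries are $x_1^\pm=t\pm iz\pm n$, $x^\pm_{2k}=0$ and, for $k\ge1$,

$$x^\pm_{2k+1}=\frac{t\pm4^kiz}{(2k+1)!}+a\,\delta_{k,N-1}.$$

Thus the real number $a$ is the top internal parameter, the others are zero, and $U_0$ is the fundamental wave.

**Theorem.** For each $N\ge2$ there are nonzero real numbers $\alpha_N,\beta_N$ with the following property. Fix $B,Z>0$, suppose that

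$$(|\epsilon|+|s|)L^{(2N-1)/3}+|\tau|L^{2N/3}\le B,\tag{3}$$

and define $a$ by $(2N-1)!!\,(2N-3)!!\,a=D$, where

$$D=\tfrac32\alpha_N(4\epsilon+s)\Big(\frac L8\Big)^{\frac{2N-1}3}+12\,\delta_{N,2}\,\epsilon L+\frac6N\beta_N\tau\Big(\frac L8\Big)^{\frac{2N}3}.\tag{4}$$

For $L\ge L_0(N,B,Z)$, the solution of (1) with $\psi(-L,t)=e^{-iL}U_0(-L,t)$, analytic in $t$, exists for $-L\le z\le Z$. On that interval,

$$\sup_{t\in\mathbb R}\big|\psi(z,t+2s(z+L))-e^{iz}U_a(z,t)\big|\le C(N,B,Z)\,L^{-1/3}.\tag{5}$$

If $D\to0$ as $L\to\infty$, the wave therefore refocuses intact. For large $|D|$, Theorems 3 and 4 of [5] show that $U_a$ is a Peregrine wave, up to $O(|D|^{-1/(2N-1)})$, near each of the $2N-1$ points

$$(t+iz)^{2N-1}=(-1)^ND.\tag{6}$$

They also show that near the origin $U_a$ is the fundamental wave of order $N-2$, up to $O(1/|D|)$. By (5), $\psi$ undergoes this fission when $|D|$ is fixed and large and $L\to\infty$. For $N=2,3$ all $N(N+1)/2$ constituents separate.

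The proof uses the fact that, before focus, the wave is analytic in a strip of half-width close to $|z|$. Shrinking the strip cancels the leading MI gain and leaves a Korteweg–de Vries (KdV) problem. Energy estimates in varying strips [7], the KdV limit of the defocusing NLSE [8] and linearised Bäcklund transformations [9] are established tools, which we adapt here.

**Far field.** For $z<0$ put

$$x=-it-z,\quad \tilde x=it-z,\quad X=\min(|x|,|\tilde x|),\quad T=z/8,\quad \ell=|z|^{1/3}.$$

Write $\ell_0=L^{1/3}$, $T_0=-L/8$ and $\gamma=2N-\frac12$.

Let $e^{\kappa x+4\kappa^3T}=\sum p_j\kappa^j$, and let $\theta_q$ be the monic multiple of the Wronskian of $p_1,p_3,\dots,p_{2q-1}$. These are rescaled Yablonskii–Vorob'ev polynomials: $\theta_0=1$, $\theta_1=x$, $\theta_2=x^3-12T$. Their roots are simple for $T\neq0$ [10]. We use the following standard facts [11].

- $V_q=-2(\log\theta_q)_{xx}$ solves $V_T=V_{xxx}-6VV_x$.
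- With $\Phi=\theta_{q+1}/\theta_q$ and $w=\Phi_x/\Phi$, one has $V_q=w^2+w_x$, $V_{q+1}=w^2-w_x$ and $(\log\Phi)_T=w_{xx}-2w^3$.
- $\chi:=-2(\theta_{N-2}/\theta_N)_x=2(2N-1)\theta_{N-1}^2/\theta_N^2$.

Set $P=-2(\log\theta_N)_x$ and $V=P_x$. Also set $M_U=(\log\sigma_0)_t$ and $\varphi_U=(2i)^{-1}\log(\sigma_1/\sigma_{-1})$. Then $\arg U_a=\varphi_U$, and the bilinear form of the NLSE [12] gives $|U_a|^2=1+\partial_tM_U$.

**Lemma 1.** Let $a$ be bounded and $b=-iD$. There is $K_0$ such that, for large $|z|$ and $X\ge K_0\ell$,

$$M_U=\tfrac i2P_b(x)+\text{c.c.}+O(X^{-3}),\qquad \varphi_U=-\tfrac12P_b(x)+\text{c.c.}+O(X^{-3}).$$

Here $P_b=-2\partial_x\log(\theta_N+b\theta_{N-2})=P+b\chi+O(x^{1-4N})$, and c.c. is continued in $t$ as a function of $\tilde x$. In the $O(X^{-3})$ remainders, $\partial_t$ gains a factor $X^{-1}$ and $\partial_a$ gains $X^{1-2N}$.

*Proof.* By the Cauchy–Binet formula, (2) is a sum over $\nu_1<\dots<\nu_N$ of products of a minor in $\mathbf x^+$ and a minor in $\mathbf x^-$. Treat $n$ and the two occurrences of $a$ as independent complex variables, with $|n|\le X/K_0$ and $|a|\le(X/K_0)^{2N-1}$. Give $x_j$ weight $j$.

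We have $x_1^-=i(x+in)$ and, apart from $a$, $x_3^-=-iz/2+O(x)$. The even entries are $O(1)$ and the other odd entries are $O(x^3)$. Keeping only $x_1^-$, $-iz/2$ and $a$ thus causes a relative error $O(X^{-2})$, and likewise for $\mathbf x^+$. Any choice other than $\nu_j=j-1$ lowers the weight of both minors, so it also costs $X^{-2}$.

What remains of the $\mathbf x^-$ minor is a multiple of the Wronskian of $p_1,\dots,p_{2N-3},\,p_{2N-1}+(-i)^{2N-1}a$. The Wronskian defining $\theta_q$ has leading coefficient $1/\prod_{j\le q}(2j-1)!!$, so this is a multiple of $\theta_N+b\theta_{N-2}$. Hence

$$\log\sigma_n=\text{const}+\log(\theta_N+b\theta_{N-2})(x+in)+\log(\theta_N+\bar b\theta_{N-2})(\tilde x+in)+O(X^{-2}).$$

Cauchy's estimates in $n$, $t$ and $a$ finish the proof. ∎

**Norms.** The norm *at distance $d$* is $\|F\|=\|e^{(|z|-d)|k|}\hat F\|_{L^2}$, with Fourier modes $e^{ikt}$. It is equivalent to the $L^2$ norm on the two lines $\operatorname{Im}t=\pm(|z|-d)$. For positive-frequency functions it is the Hardy norm of the half-plane $\operatorname{Re}x>d$.

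Unless stated otherwise, $d=K\ell$ with a fixed large $K\ge8K_0$. Then $\|\chi\|\asymp\ell^{-\gamma}$. After $d$ is increased by a multiple of $\ell$, each derivative costs $\ell^{-1}$ and the supremum norm costs $\ell^{-1/2}$. Implied constants depend only on $N$ and $B$ until the last step of Sec. V.

**Lemma 2.** Let $\mathcal L=\partial_T-\partial_x^3+6V\partial_x$.

(a) The equation $\mathcal LR=f$ is well posed forward in $T$ in the Hardy space. Suppose $d\ge K_0\ell$ and $|d_T|\lesssim\ell^{-2}$. While $\ell$ changes by at most a factor 2,
$$\|R(T)\|\lesssim\|R(T')\|+\int_{T'}^T\|f\|.$$

(b) Let $G(T,T')$ be the propagator and $\ell'=\ell(T')$. There is a linear functional $c(F,T')$ such that

$$|c|\lesssim\ell'^{\gamma}\|F\|,\qquad\|G(T,T')F-c\,\chi(T)\|\lesssim(\ell'/\ell)^{\gamma-2}\|F\|.\tag{7}$$

In particular $\|G(T,T')\|\lesssim(\ell'/\ell)^\gamma$.

*Proof.* (a) On modes $e^{-kx}$, $k>0$, the symbol of $\partial_x^3$ is $-k^3$, and $|V|\lesssim\ell^{-2}$. For $f=0$ this gives

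$$\partial_T\|R\|^2\le-2\|k^{3/2}R\|^2+C\ell^{-2}\|kR\|\,\|R\|\le C\ell^{-3}\|R\|^2.\tag{8}$$

Galerkin approximation and Duhamel's formula give the claim.

(b) By scaling take $\ell'=1=\|F\|$. Starting from $R_N=GF$, define for $q=N-1,\dots,0$

$$\eta=\Phi^2\int_x^\infty\Phi^{-2}\partial_xR_{q+1}\,dx,\qquad R_q=R_{q+1}+2\eta.$$

Then $\partial_xR_{q+1}=(2w-\partial_x)\eta$ and $\partial_xR_q=(2w+\partial_x)\eta$. On the half-plane $|\Phi|\asymp|x|^{q+1}$. Integration by parts and Hardy's inequality along vertical lines therefore give $\|\eta\|\lesssim\|R_{q+1}\|$.

By the linearised Miura identity, $\eta_T-\eta_{xxx}+6(w^2\eta)_x$ lies in the kernel of $2w-\partial_x$. It is thus a multiple of $\Phi^2$, and it vanishes because it is bounded as $x\to+\infty$. The other Miura identity shows that $R_q$ solves $\mathcal LR_q=0$ with $V_q$ in place of $V$. In particular $\partial_TR_0=\partial_x^3R_0$, so $\|R_0\|\lesssim1$ for all $T<0$.

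Now go back up, assuming $\|R_q\|\lesssim\ell^{-\gamma_q}$ with $\gamma_q\le2q$. The function $J=\Phi^2\eta$ satisfies

$$J_x=\Phi^2\partial_xR_q,\qquad J_T=J_{xxx}-6wJ_{xx}+6(w^2-w_x)J_x.$$

Hence $J_*(T)=J(2K\ell,T)$ obeys $|dJ_*/d\ell|\lesssim\ell^{2q+1/2-\gamma_q}$. It follows that $J_*(T)=J_*(0)+O(\ell^{2q+3/2-\gamma_q})$, with $|J_*(0)|\lesssim1$. Moreover,

$$\eta=J_*\Phi^{-2}+\Phi^{-2}\int_{2K\ell}^x\Phi^2\partial_xR_q\,dx.$$

The last term has norm $\lesssim\|R_q\|$, again by parts and Hardy's inequality. Since $\|\Phi^{-2}\|\asymp\ell^{-2q-3/2}$, we obtain

$$R_{q+1}=-2J_*(0)\Phi^{-2}+O(\ell^{-\gamma_q}).$$

So we may take $\gamma_0=0$ and $\gamma_{q+1}=2q+\frac32$. The step $q=N-1$ is (7). ∎

The functional $c$ is determined by (7), so it respects conjugation and scaling. We define the real numbers

$$\alpha_N=c(P|_{T=-1},-1),\qquad\beta_N=c(V_x|_{T=-1},-1).$$

**Equations for the perturbation.** Put $\psi(z,t+2s(z+L))=e^{iz}u$. While $u$ is near 1, write $u=\sqrt I\,e^{i\varphi}$, $v=\varphi_t$ and $I=1+M_t$. Then (1) becomes

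$$\begin{aligned}
M_z&=-Iv+\epsilon\Big(I_{tt}-3Iv^2-\frac{3I_t^2}{4I}\Big)-\frac s2(I-1)(3I-1),\\
\varphi_z&=I-1+\frac{I_{tt}}{4I}-\frac{I_t^2}{8I^2}-\frac{v^2}2+s(2-I)v-\tau I_t\\
&\quad+\epsilon\Big(v_{tt}+\frac32\Big(\frac{I_tv}I\Big)_t+\frac{3I_t^2v}{4I^2}-v^3\Big).
\end{aligned}$$

The first equation defines $M$, starting from the potential $M_{U_0}$ at $z=-L$. With $\tilde M=M+s\varphi$ and $m=\tilde M_t$, the system reads $\tilde M_z=-v+F_1$, $\varphi_z=m+F_2$, where

$$\begin{aligned}
F_1&=-mv+(\epsilon+\tfrac s4)m_{tt}+(\tfrac s2-3\epsilon)v^2-\tfrac32sm^2+\cdots,\\
F_2&=\tfrac14m_{tt}-\tfrac12v^2+(\epsilon-\tfrac s4)v_{tt}-smv-\tau m_t+\cdots.
\end{aligned}\tag{9}$$

Give $m$ and $v$ weight 2 and $\partial_t$ weight 1. Each omitted term is either nonlinear of weight at least 6, or carries a factor $s^2$, $s\epsilon$ or $s\tau$. No term has more than two derivatives of $m$ or $v$.

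We compare with $U=U_a$. Let $W=(\tilde M-M_U,\ \varphi-\varphi_U)$, let $\Pi$ project onto $k>0$, and set

$$R=-\Pi(iW_1+W_2),\qquad S=\Pi(W_2-iW_1).$$

Then $\Pi W_1=\frac i2(R+S)$, $\Pi W_2=\frac12(S-R)$ and $\|W\|\asymp\|R\|+\|S\|$. Write $\delta F_j$ for $F_j$ minus its unperturbed value on $U$. We have exactly

$$R_T\big|_x=-8\Pi(i\,\delta F_1+\delta F_2),\qquad S_z\big|_t=iS_t+\Pi(\delta F_2-i\,\delta F_1).\tag{10}$$

Substituting $\partial_t=-i\partial_x$ and $v=im=\frac i2(V+R_x)$ in the displayed terms of (9), and linearising, gives the problem

$$\mathcal LR_{\rm lin}=8i\epsilon V_{xx}-6i(\epsilon-s)V^2-4i\tau V_x,\qquad R_{\rm lin}(T_0)=-b\chi+\tfrac{is}2P.\tag{11}$$

Section V proves that this approximation is accurate. The first term of the initial data evolves as $-b\chi(T)$. We next solve for the other contributions, writing $O_*$ for a term of norm $O(\ell_0^{-2}\ell^{2-\gamma})$.

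## II. Effect of TOD

We have $P_T=V_{xx}-3V^2$, $\mathcal LP_T=0$ and $\mathcal LP=3V^2$. The TOD forcing in (11) equals $8i\epsilon P_T+18i\epsilon V^2$, so its response is

$$8i\epsilon(T-T_0)P_T+6i\epsilon\big[P-G(T,T_0)P(T_0)\big].$$

By scaling, $c(P(T_0),T_0)=\alpha_N|T_0|^{(2N-1)/3}$. Also $\|P\|\lesssim\ell^{-1/2}$ and $\|P_T\|\lesssim\ell^{-7/2}$. By (3), the terms $\epsilon P$ and $\epsilon TP_T$ are $O_*$, and so is $\epsilon T_0P_T$ when $N\ge3$. For $N=2$ we have $P_T=-12\chi$. Lemma 2 therefore gives the response

$$-i\epsilon\Big[6\alpha_N(L/8)^{(2N-1)/3}+12\,\delta_{N,2}L\Big]\chi+O_*.\tag{12}$$

For $N=2$ the Appendix gives $\alpha_2\approx-6.704$, so $D\approx6.97\,\epsilon L$. When $\epsilon>0$, (6) places a single peak at $t>0$ and a pair at $t<0$. This is the orientation reported in [2].

## III. Effect of self-steepening

SS contributes the forcing $6isV^2$ and the initial value $\frac{is}2P$. Its response is

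$$2isP-\tfrac32is\,G(T,T_0)P(T_0)=-\tfrac32is\,\alpha_N(L/8)^{(2N-1)/3}\chi+O_*.\tag{13}$$

For $N=2$ this gives $D\approx-1.257\,sL$. The triplet is reversed relative to TOD, and by (5) it is displaced by about $2sL$. Both the reversal and the displacement towards positive $t$ were seen in [2].

## IV. Effect of RIFS

The Raman response is $-4i\tau\int_{T_0}^TG(T,T')V_x(T')\,dT'$. Here $\|V_x(T')\|\lesssim\ell'^{-5/2}$ and $c(V_x(T'),T')=\beta_N|T'|^{2N/3-1}$. Integrating (7) and using (3) gives

$$-\frac{6i}N\tau\beta_N(L/8)^{2N/3}\chi+O_*.\tag{14}$$

The Raman effect is thus amplified by an extra factor $L^{1/3}$. For $N=2$ we have $\beta_2\approx3.13$ and $D\approx0.587\,\tau L^{4/3}$. The orientation is that of TOD, again as in [2].

## V. Combined effect

The coefficients of $\chi$ in (12)–(14) add up to $-iD=b$. They cancel the term $-b\chi$, so

$$\|R_{\rm lin}\|\lesssim\ell_0^{-2}\ell^{2-\gamma}.\tag{15}$$

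It remains to control the nonlinear solution. Put $\ell_j=2^{-j}\ell_0$ and $z_j=-\ell_j^3$, and define

$$e_j=\|W(z_j)\|,\qquad\mu_j=|\epsilon|+|s|+|\tau|\ell_j,\qquad E_j=e_j+\mu_j\ell_j^{-1/2}.$$

By (3), $\mu_j\le B\ell_0^{1-2N}\le B\ell_j^{-3}$.

**Lemma 3.** There is $\ell_*$ such that the following holds if $\ell_j\ge\ell_*$ and $e_j\le\ell_j^{-3}$. The solution continues to $z_{j+1}$, with $|u-U|\lesssim E_j$ for real $t$, and

$$\begin{gathered}
\big\|(R-R_{\rm lin})(z_{j+1})-G\,(R-R_{\rm lin})(z_j)\big\|\lesssim E_j/\ell_j,\\
\|S(z_{j+1})\|\le\|S(z_j)\|+CE_j/\ell_j.
\end{gathered}\tag{16}$$

*Proof.* Freeze $\ell=\ell_j$, $\mu=\mu_j$ and $E=E_j$. Let the distance $d(z)$ fall linearly from $2K\ell$ to $K\ell/4$ over the step. The strip then shrinks at speed $1+O(\ell^{-2})$.

The nonlinearity in the equation for $g=u-U$ loses one derivative, with coefficient $O(\mu)$. The shrinking strip supplies a term $-\||k|^{1/2}g\|^2$ in the energy identity, which absorbs this loss. Galerkin approximation thus gives a unique solution for as long as $\|g\|_{H^4}\le\ell^{-2}$ on the strip. We assume this bound and improve it.

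*Step 1: a priori bound.* Split the frequencies at $|k|=3$, and put

$$A^2=\int_{|k|\le3}e^{2(|z|-d)|k|}\big[(1+\tfrac{k^2}4)|\hat W_1|^2+|\hat W_2|^2\big]dk,\qquad\Lambda=\|g_{\rm hi}\|_{H^4}.$$

Since $U-1=O(\ell^{-1})$, we have $\partial_tW_1=2\operatorname{Re}g$ and $W_2=\operatorname{Im}g$ up to errors $O(\ell^{-1}(\|g\|_{H^4}+E))$ in $H^3$. Hence

$$\|g\|_{H^4}\lesssim A+\Lambda+E/\ell,\qquad\|W_{\rm hi}\|_{H^3}\lesssim\Lambda+(A+E)/\ell.$$

Initially $A\lesssim E$. Also $\Lambda\lesssim E/\ell$ initially, because the data are controlled on a strip wider by $K\ell$.

The NLSE linearised about 1 has $L^2$ growth rate at most 1, and the TOD term is skew. For $|k|>3$ the shrinking strip dominates this growth. The other terms have coefficients $O(\ell^{-1})$ or $O(\mu)$, and the source has norm $O(\mu\ell^{-3/2})$. Therefore

$$(\Lambda^2)_z\le-\tfrac12\Lambda^2+C\ell^{-2}(A+E)^2.$$

So $\Lambda\lesssim(\bar A+E)/\ell$, where $\bar A$ is the running maximum of $A$.

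For low frequencies the linear system is $\partial_z\hat W_1=-ik\hat W_2$, $\partial_z\hat W_2=ik(1-k^2/4)\hat W_1$. It increases the quadratic form in $A^2$ at a rate at most

$$2|k|(1+k^2/4)^{-1/2}\le2|k|-c_0|k|^3,\qquad c_0>0.$$

The shrinking strip cancels $2|k|$ up to $O(\ell^{-2}|k|)$. The quantities $m,v$ and their first two derivatives are $O(\ell^{-2})$. So the rest of $\delta F$ has norm $\lesssim\ell^{-2}\|W_t\|_{H^2}+\mu\ell^{-7/2}$. Consequently

$$(A^2)_z\le-c_0\||k|^{3/2}W_{\rm lo}\|^2+C\ell^{-2}A\|kW_{\rm lo}\|+C\ell^{-3}A(\bar A+E).$$

By interpolation, as in (8), the right side is $\lesssim\ell^{-3}(\bar A+E)^2$. The step has length less than $\ell^3$, so $\|W\|+\|g\|_{H^4}\lesssim E\lesssim\ell^{-3}$. This closes the bootstrap.

*Step 2: the damped component.* Work at distance $d+K\ell/8$. By (10), mode $k$ of $S$ is damped at a rate at least $k$. Its forcing has two parts.

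- The linear terms are $t$-derivatives of functions of norm $O(\ell^{-2}E)$. They contribute at most $C\ell^{-2}E\int_0^{\ell^3}\min(\ell^{-1},y^{-1})\,dy\lesssim E/\ell$.
- The nonlinear terms have $L^1$ norm $O(\ell^{-5/2}E)$ on the boundary line, which bounds their weighted Fourier transform pointwise. They contribute at most $C\ell^{-5/2}E\,\|\min(\ell^3,k^{-1})\|_{L^2(0,\infty)}\lesssim E/\ell$.

This proves the second estimate in (16). The freely evolving part of $S$ has $t$-derivative of norm $\lesssim E\min(\ell^{-1},(z-z_j)^{-1})$. Hence, at distance $d+K\ell/4$,

$$\int\|\partial_t^rS\|\,dz\lesssim\ell^{2-r}E,\qquad r=1,2,3.\tag{17}$$

*Step 3: the growing component.* Work on the line $\operatorname{Re}x=d+K\ell/4$. We pass from (10) to the equation in (11) by the following replacements.

- Drop $S$, using (17).
- Drop the negative frequencies of $W$. On this line their $r$-th derivatives have norm $O(|z|^{-r}E)$.
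- Replace $(\partial_tM_U,\partial_t\varphi_U)$ by $(V/2,iV/2)$. By Lemma 1 the error is $O(\ell^{-4})$ uniformly and $O(\ell^{-7/2})$ in $L^2$, and each derivative gains $\ell^{-1}$.
- Drop the terms quadratic in $W$, which have norm $O(\ell^{-5/2}E^2)$.
- Drop the terms containing both $W$ and one of $\epsilon,s,\tau$, and the contribution of the omitted terms of (9). Since $\mu\lesssim\ell^{-3}$, these have norm $O(\ell^{-4}E)$.

The norm of each error integrates to $O(E/\ell)$ over the step. The final distance is $K\ell/2=K\ell_{j+1}$. Lemma 2(a) now gives the first estimate in (16). ∎

*Proof of the Theorem.* At $z=-L$, Lemma 1 gives $e_0\lesssim\ell_0^{-\gamma}$ and $\|R-R_{\rm lin}\|\lesssim\ell_0^{-\gamma-2}$. Put $y_j=\ell_j^\gamma e_j$, and note that $\mu_j\ell_j^{\gamma-1/2}\lesssim(\ell_j/\ell_0)^2$. Sum (16), using (15) and $\|G\|\lesssim(\ell'/\ell)^\gamma$:

$$y_n\lesssim(\ell_n/\ell_0)^2+\ell_0^{-2}+\sum_{j<n}\ell_j^{-1}\big[y_j+(\ell_j/\ell_0)^2\big].$$

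Since $\sum\ell_j^{-1}\le2/\ell_*$ and $\sum\ell_j\le2\ell_0$, the discrete Gronwall inequality gives

$$y_n\lesssim(\ell_n/\ell_0)^2+\ell_0^{-1},$$

with a constant independent of $\ell_*\ge1$. In particular $e_n\le C\ell_n^{-7/2}\le\ell_n^{-3}$ once $\ell_*$ is large. So the induction continues until $\ell_*\le\ell_n<2\ell_*$. Throughout, $E_j\lesssim L^{-1/3}$.

The remaining interval $[z_n,Z]$ has bounded length. The polynomial $\sigma_0$ is positive for real arguments and has constant leading coefficient in $t$. So on this interval $U$ is bounded and analytic in a fixed strip. Let the strip shrink at a small fixed speed, which absorbs the $O(1/L)$ derivative terms. While $\|g\|_{H^4}\le1$,

$$\partial_z\|g\|_{H^4}^2\le C\big(\|g\|_{H^4}^2+L^{-2}\big).$$

Gronwall's inequality gives (5). The Appendix proves that $\alpha_N\beta_N\ne0$. ∎

For $N=2$ the combined law places the three peaks at

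$$(t+iz)^3=D\approx6.97\,\epsilon L-1.257\,sL+0.587\,\tau L^{4/3}.$$

Without the Raman term, fission is suppressed on this scale when $s\approx5.55\,\epsilon$. For every $N\ge3$ it is suppressed when $s=-4\epsilon$.

## VI. Conclusion

Each of TOD, SS and RIFS splits the fundamental rogue wave of every order $N\ge2$. The thresholds are $L^{-(2N-1)/3}$ for the first two and $L^{-2N/3}$ for the third. In the regime (3), the three effects act through the single number $D$, which fixes the size and orientation of the ring. For $N=2$ the law reproduces all three orientations observed in [2].

The theorem is asymptotic in $L$ with $D$ bounded. It shows that the first stage of fission then lowers the order by two, whereas the third-order simulations in [2], at a moderate launch distance, showed a second-order remnant. It does not cover stronger perturbations, the later break-up of the core for $N\ge4$, or the formation of solitons.

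## Appendix: The coefficients $\alpha_N$ and $\beta_N$

**A residue formula.** Let

$$\Psi(\kappa)=\frac{\mathrm{Wr}(p_1,p_3,\dots,p_{2N-1},e^{\kappa x+4\kappa^3T})}{\mathrm{Wr}(p_1,p_3,\dots,p_{2N-1})}.$$

This solves the KdV Lax pair for $V$, with $\Psi_{xx}=(V+\kappa^2)\Psi$. Hence $\mathcal L\Psi^2=0$.

Since $\Psi(\kappa)-\Psi(-\kappa)=O(\kappa^{2N+1})$, the even part of $\Psi^2$ is the polynomial $\Psi(\kappa)\Psi(-\kappa)$, of degree $2N$, plus $O(\kappa^{4N+2})$. It has no $\kappa^{4N}$ term. So the Hadamard finite part

$$Y=\text{f.p.}\int_0^\infty k^{-4N-1}\Psi(k/2)^2\,dk$$

involves no logarithm. It solves $\mathcal LY=0$ and is homogeneous of degree $2N$ under $(x,T)\to(\lambda x,\lambda^3T)$. At $T=-1$,

$$Y'''-(6V+x/3)Y'+\tfrac{2N}3Y=0.\tag{A1}$$

Integration by parts reduces all powers of $k$ to $k^{-1}$, $1$ and $k$. The coefficient of $k^{-1}$ is the residue at $k=0$, which vanishes. Thus

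$$Y=r_0H+r_1H'+r_2,\qquad H=\int_0^\infty e^{kx-k^3}dk,\qquad r_i\in\theta_N^{-2}\,\mathbb Q[x].$$

The Scorer function $H$ satisfies $3H''=xH+1$. It has an expansion in $1/x$ for $|\arg(-x)|<2\pi/3$. Let $Y_{\rm pol}$ be the polynomial part of the resulting expansion of $Y$, extended to all $T<0$ by scaling. Define

$$\mathcal C[F]=\frac1{2\pi i}\int_{\operatorname{Re}x=2K\ell}(Y-Y_{\rm pol})F_x\,dx.$$

If $\mathcal LF=0$, the $T$-derivative of $\mathcal C[F]$ is the integral of $-(\mathcal LY_{\rm pol})F_x/2\pi i$. The rational function $\mathcal LY_{\rm pol}$ is $O(1/x)$ and analytic to the right of the line, so this integral vanishes.

By scaling, $|\mathcal C[F]|\lesssim\ell^\gamma\|F\|$. Letting $T\to0$ in (7) gives $\mathcal C[F]=c(F)\,\mathcal C[\chi]$. Closing the contour to the left at $T=-1$,

$$\alpha_N\mathcal C[\chi]=\sum_j\operatorname*{Res}_{x_j}(Y-Y_{\rm pol})V,\qquad\beta_N\mathcal C[\chi]=\sum_j\operatorname*{Res}_{x_j}(Y-Y_{\rm pol})V_{xx},\tag{A2}$$

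where $x_j$ are the roots of $\theta_N$. We show that neither sum is zero.

**Local structure.** Put $y=x-x_j$. The KdV equation gives $V=2y^{-2}+u_0+u_2y^2+u_3y^3+\cdots$ with $u_0=-x_j/18$. For a solution $Y=\sum_{n\ge-2}c_ny^n$ of (A1), comparing coefficients gives

$$c_{-1}=0,\quad c_1=\tfrac{N+1}{18}c_{-2},\quad c_2=\tfrac12u_2c_{-2},\quad c_3=\tfrac25u_3c_{-2}+\tfrac N{45}c_0.$$

Therefore

$$\operatorname{Res}VY=\tfrac{N+1}9c_{-2},\qquad\operatorname{Res}V_{xx}Y=\tfrac{54}5u_3c_{-2}+\tfrac{4N}{15}c_0.\tag{A3}$$

For each solution $\mathsf A$ of the Airy equation $3\mathsf A''=x\mathsf A$, the function $Y_{\mathsf A}=r_0\mathsf A+r_1\mathsf A'$ also solves (A1). This is because $1,H,H'$ are independent over $\mathbb C(x)$. The $Y_{\mathsf A}$ form a two-dimensional space: $\mathsf A'/\mathsf A$ is never rational, and $(r_0,r_1)\ne0$ because $Y$ grows exponentially as $x\to+\infty$.

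The Wronskian $\mathcal W$ of a basis of this space is a nonzero rational function. It satisfies

$$\mathcal W'''-\big((6V+x/3)\mathcal W\big)'-\tfrac{2N}3\mathcal W=0,$$

which forces $\mathcal W\asymp x^{-2N-1}$ at infinity. So $\mathcal W$ has at least five poles, counted with multiplicity. Each has order at most three, so some nonzero root $x_j$ is a pole.

At that root, $c_{-2}$ and $c_0$ are independent functionals of $\mathsf A$. Otherwise some nonzero $Y_{\mathsf A}$ would be $O(y^4)$, and $\mathcal W$ would be regular there. By (A3), neither residue at this root vanishes identically in $\mathsf A$.

**Non-vanishing.** Write $H=\Gamma(\frac13)H_0+\Gamma(\frac23)H_1+H_2$, where $H_r\in x^r\mathbb Q[[x^3]]$. Let $\omega=e^{2\pi i/3}$. The reduction defining $r_0,r_1,r_2$ is homogeneous under $(x,k)\to(\omega x,k/\omega)$.

Consequently $Y-Y_{\rm pol}$ splits into three parts, built from $H_0,H_1,H_2$, which are multiplied by $\omega^{2N+1+r}$ under $x\to\omega x$. The terms $r_2$ and $Y_{\rm pol}$ belong to $r=2$. By this symmetry, only one $r$ contributes to each sum in (A2). Up to a nonzero Gamma factor, the sum equals

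$$\xi_0+\sum_j\big[\xi_jH_r(x_j)+\xi_j'H_r'(x_j)\big].\tag{A4}$$

Here $j$ runs over nonzero roots with distinct cubes, and all the $\xi$ are algebraic. By the preceding paragraph, some pair $(\xi_j,\xi_j')$ is nonzero.

We use Beukers' theorem [13]. Suppose $E$-functions solve a linear first-order system over $\overline{\mathbb Q}(\zeta)$ and are linearly independent over that field. Then their values at any nonzero algebraic regular point of the system are linearly independent over $\overline{\mathbb Q}$.

Apply it at $\zeta=1$ to the functions $1,\mathsf F_j,\mathsf F_j'$, where

$$\mathsf F_j(\zeta)=\zeta^{-2r/3}H_r(x_j\zeta^{2/3})\propto{}_1F_2\big(1;\tfrac{r+2}3,\tfrac{r+3}3;\,x_j^3\zeta^2/27\big).$$

These are hypergeometric $E$-functions, and the only finite singularity of their system is $\zeta=0$.

To check their independence, take a relation over $\mathbb C(\zeta)$ and an index $j$ occurring in it with $|x_j|$ largest. On the ray $x_j^3\zeta^2>0$, Airy asymptotics show that $\mathsf F_j$ exponentially dominates the terms with other indices. The relation would then make the asymptotic series of $\mathsf F_j'/\mathsf F_j$ rational. This is impossible, since the Riccati equation of Airy's equation has no algebraic solution.

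Hence (A4) is nonzero. It follows from (A2) that $\mathcal C[\chi]$, $\alpha_N$ and $\beta_N$ are all nonzero. ∎

**The case $N=2$.** Here $x_j^3=-12$, $u_3=-2/(27x_j^2)$ and

$$\Psi=e^{\kappa x+4\kappa^3T}\big(\kappa^2-3x^2\kappa/\theta_2+3x/\theta_2\big).$$

For the integrand $\Psi(k/2)^2$ at $T=-1$,

$$c_{-2}=e^{-k^3}\sum_{n\ge0}\lambda_nx_j^{n-2}k^n,\qquad c_0=-\big(u_0+\tfrac{k^2}4\big)c_{-2},\qquad\lambda_n=\frac{(n-1)(n-4)}{4\,n!}.$$

The leading coefficient of $Y_{\rm pol}$ is the value of $Y$ at $T=0$, $x=-1$:

$$\text{f.p.}\int_0^\infty k^{-9}e^{-k}\big(\tfrac{k^2}4+\tfrac{3k}2+3\big)^2dk=-\tfrac1{9216}.$$

Equation (A1) then gives $Y_{\rm pol}=-(x^4+120x)/9216$. The residues of $Y_{\rm pol}V$ sum to $-3/64$, and those of $Y_{\rm pol}V_{xx}$ sum to zero. The function $Y\chi_x=-YV_T/12$ has no residues, because $c_2=u_2c_{-2}/2$. Hence $\mathcal C[\chi]=-1/384$.

Inserting these values into (A2) and (A3) and integrating term by term gives

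$$\alpha_2=-\frac{34}5-128\sum_{n\ge3}(-12)^n(n-3)!\,\lambda_{3n+2}\approx-6.704,$$

$$\beta_2=384\sum_{n\ge0}(-12)^n\big(\tfrac{52}{45}\lambda_{3n+4}+\tfrac2{15}\lambda_{3n+2}\big)\Gamma\big(n-\tfrac43\big)\approx3.13.$$

In particular the TOD coefficient $12+\frac34\alpha_2$ in (4) is nonzero.
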